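\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\textup{A}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\mb}{\boldsymbol{m}}
\newcommand{\wb}{\boldsymbol{w}}
\newcommand{\rhob}{\boldsymbol{\rho}}
\newcommand{\dup}{\textup{d}}

\begin{document}

\title[Theta functions and Rogers--Ramanujan identities]
{Theta functions and the Rogers--Ramanujan identities of
Warnaar and Zudilin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Warnaar--Zudilin generalisation of the
Rogers--Ramanujan identities. Both sides are shown to equal the same
Laurent coefficient of a product of theta functions in one variable.
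Only the $q$-binomial theorem and Jacobi's triple product identity
are assumed.
\end{abstract}

\maketitle

\section{Introduction}

Among the formulae that Macdonald \cite{Macdonald72} derived in 1972
from affine root systems is the following expansion of a power of
Dedekind's function $\eta=q^{1/24}(q)_{\infty}$:
\begin{equation}\label{Mac}
\eta^{2n^2-n}=\sum_{\vb\in\rhob+(2n+1)\Z^n}
\xi(\vb/\rhob)(-1)^{\abs{\vb}-\abs{\rhob}}q^{\norm{\vb}^2/(2(2n+1))}.
\end{equation}
Our notation is $(a)_m=\prod_{i=0}^{m-1}(1-aq^i)$ and
$(a,b,\dots)_m=(a)_m(b)_m\cdots$, while $\abs{\vb}=\sum_i v_i$,
$\norm{\vb}^2=\sum_i v_i^2$, $\rhob=(1/2,3/2,\dots,n-1/2)$ and
\[
\xi(\vb/\rhob)=\frac{\Delta(\vb)}{\Delta(\rhob)},\qquad
\Delta(\vb)=\prod_{i<j}(v_j^2-v_i^2).
\]
Much older are the Rogers--Ramanujan identities \cite{Rogers94},
which in series form read
\begin{equation}\label{RR}
\sum_{m=0}^{\infty}\frac{q^{m^2+\sigma m}}{(q)_m}
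=\frac{1}{(q)_{\infty}}\sum_{j\in\Z}(-1)^jq^{j(5j+2\sigma+1)/2},
\qquad \sigma\in\{0,1\}.
\end{equation}

Warnaar and Zudilin \cite{WZ12} conjectured a family of identities,
indexed by a rank and a level, that contains both \eqref{Mac} and
\eqref{RR}. Their main theorem establishes the first nontrivial level
in every rank. To state it, let $\Nat=\{0,1,\dots\}$, let $C$ be the
Cartan matrix of $\A_{N-1}$, and for $\mb\in\Nat^{N-1}$ put
\[
\tfrac{1}{2}\mb C\mb^t=\sum_{i=1}^{N-1}m_i^2-\sum_{i=1}^{N-2}m_im_{i+1},
\qquad
\abs{\mb}_{-}=\sum_{i=1}^{N-1}(-1)^{i-1}m_i
\]
and $(q)_{\mb}=\prod_i(q)_{m_i}$. A scalar added to a vector is added
to each of its components.

\begin{theorem}[{\cite[Theorem 1.2]{WZ12}}]\label{thm}
Let $n\geq 1$, $N=2n$ and $\sigma\in\{0,1\}$. Then
\begin{multline}\label{main}
\sum_{\mb\in\Nat^{N-1}}
\frac{q^{\frac{1}{2}\mb C\mb^t+\sigma\abs{\mb}_{-}}}{(q)_{\mb}} \\
=\frac{1}{(q)_{\infty}^{2n^2-n}}
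\sum \xi(\vb/\rhob)(-1)^{\abs{\vb}-\abs{\rhob+\sigma}}
q^{\tfrac{\norm{\vb}^2-\norm{\rhob+\sigma}^2}{2(2n+3)}},
\end{multline}
where $\vb$ ranges over $\rhob+\sigma+(2n+3)\Z^n$.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm} from first
principles. Let
\begin{equation}\label{JTP}
\theta(z)=(z,q/z,q)_{\infty}=\sum_{j\in\Z}(-1)^jq^{\binom{j}{2}}z^j,
\end{equation}
where the second equality is the triple product identity
\cite[(II.28)]{GR04}, and define coefficients $T_s$ by
\begin{equation}\label{T}
T(z)=\theta(z^2)\,\theta(z)^{N-1}=\sum_{s\in\Z}T_sz^s.
\end{equation}
We show that each side of \eqref{main} is equal to
\begin{equation}\label{middle}
\frac{(-1)^{\sigma n}\,T_{\sigma n}}{(q)_{\infty}^{N-1}}.
\end{equation}
For the left-hand side this comes from a three-term recurrence. For
the right-hand side it comes from Cramer's rule, applied to the linear
equations which express that $T(z)$ has a zero of order $N$ at $z=1$.
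Not even \eqref{Mac} is assumed; it appears in the course of the proof.

\medskip

The earlier proofs use considerably more machinery. Warnaar and
Zudilin rewrite the left-hand side in terms of Hall--Littlewood
polynomials by means of a formula of Lascoux \cite{Lascoux05}. They
then apply Milne's $\textup{C}_n$ Rogers--Selberg identity
\cite{Milne94} and take a singular limit in many variables.
Bartlett and Warnaar \cite{BW15} carried the Hall--Littlewood approach
to higher levels using the $\textup{C}_n$ Bailey lemma. Creutzig and
Garner \cite{CG26} proved the $\sigma=0$ identity, and its conjectured
extension to all levels, by deforming the affine vertex superalgebra
of $\mathfrak{osp}_{1|2n}$. We make no claim about higher levels.
Recently, the type $\A$ identities have served as an input to Milas'
work on sums attached to other Dynkin diagrams \cite{Milas26}.

Several ideas used below are borrowed. For $N=2$ our constant term
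goes back to Rogers \cite{Rogers94}; see Garrett, Ismail and Stanton
\cite{GIS99} for its formulation in terms of $q$-Hermite polynomials.
That a character of large rank and low level should be a coefficient
of a function of few variables is the principle of level-rank duality,
see \cite{JM85} and, in the present setting, \cite{CGK24}. Closest to
\eqref{middle} is the work of Nakayama and Okazaki \cite{NO26}. On
physical grounds they propose identities between multiple sums and
integrals over symplectic groups, and for $\textup{USp}(2)$ their
integral (2.12) specialises to the constant term in
Theorem~\ref{thmCT} below, with $N$ even. Studying a kernel through a
second-order operator that it intertwines, as in Lemma~\ref{lemK}, is
familiar from the Toda chain \cite{PG92}. Finally, the reading of
\eqref{Mac} as a Wronskian evaluation is due to Milas \cite{Milas04}.

\section{Further identities}

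Theorem~\ref{thm} has a companion for odd $N$, which the same argument
proves. Let $\rhob^{\ast}=(1,2,\dots,n)$ and
\[
\chi(\vb/\rhob^{\ast})=
\frac{\Delta^{\ast}(\vb)}{\Delta^{\ast}(\rhob^{\ast})},\qquad
\Delta^{\ast}(\vb)=\Delta(\vb)\prod_i v_i.
\]

\begin{theorem}\label{thmodd}
Let $n\geq 1$, $N=2n+1$ and $\sigma\in\{0,1\}$. Then
\[
\sum_{\mb\in\Nat^{N-1}}
\frac{q^{\frac{1}{2}\mb C\mb^t+\sigma\abs{\mb}_{-}}}{(q)_{\mb}}
=\frac{1}{(q)_{\infty}^{2n^2+n}}\sum\chi(\vb/\rhob^{\ast})
q^{\tfrac{\norm{\vb}^2-\norm{\rhob^{\ast}+\sigma}^2}{4(n+2)}},
\]
where $\vb$ ranges over $\rhob^{\ast}+\sigma+(2n+4)\Z^n$.
\end{theorem}

The case $\sigma=0$ is due to Feigin and Stoyanovsky
\cite{FS94,Stoyanovsky98}, and the case $\sigma=1$ is
\cite[Theorem 2.3]{WZ12}. Once again both sides are given by
\eqref{middle}.

\section{Proof of Theorems~\ref{thm} and \ref{thmodd}}

Both sides of each identity are analytic for $\abs{q}<1$, so we take
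$0<q<1$. Apart from \eqref{JTP} we need only three forms of the
$q$-binomial theorem \cite[(II.1), (II.2), (II.4)]{GR04}:
\begin{gather}\label{Euler}
\frac{1}{(t)_{\infty}}=\sum_{m=0}^{\infty}\frac{t^m}{(q)_m}
\quad(\abs{t}<1),\qquad
(-t)_{\infty}=\sum_{m=0}^{\infty}\frac{q^{\binom{m}{2}}t^m}{(q)_m}, \\
\label{qbin}
\frac{(t)_m}{(q)_m}=\sum_{j=0}^m
\frac{(-t)^jq^{\binom{j}{2}}}{(q)_j(q)_{m-j}}.
\end{gather}
We write $[z^s]f$ for the coefficient of $z^s$ in the Laurent
expansion of $f$ on $\abs{z}=1$.

Our first result deals with the left-hand sides.

\begin{theorem}\label{thmCT}
Let $N\geq 2$ and $a\neq 0$. Put $a_i=a$ for odd $i$ and $a_i=q/a$ for
even $i$. Then
\begin{equation}\label{CT}
\sum_{\mb\in\Nat^{N-1}}
\frac{q^{\frac{1}{2}\mb C\mb^t}(a^2/q)^{\abs{\mb}_{-}}}{(q)_{\mb}}
=[z^0]\,\theta(z^2)\prod_{i=1}^{N-1}(-a_iz,-a_i/z)_{\infty}.
\end{equation}
\end{theorem}

For the proof, put $g_d(a)=a^dq^{\binom{d}{2}}$ for $d\in\Z$, and
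define Laurent polynomials $h_m(a)$ in $z$ by $h_{-1}(a)=0$ and
\[
G(t)=\frac{(-at)_{\infty}}{(tz,t/z)_{\infty}}
=\sum_{m=0}^{\infty}h_m(a)t^m.
\]
Up to normalisation these are the continuous big $q$-Hermite
polynomials \cite[\S14.18]{KLS10}. Let $y=z+1/z$. Comparing
coefficients in $(1-yt+t^2)G(t)=(1+at)G(qt)$ gives
\begin{equation}\label{rec}
yh_m(a)=(1-q^{m+1})h_{m+1}(a)-aq^mh_m(a)+h_{m-1}(a),
\end{equation}
and $(-at)_{\infty}=(1+at)(-aqt)_{\infty}$ gives
\begin{equation}\label{shift}
h_m(a)=h_m(aq)+ah_{m-1}(aq).
\end{equation}
By Cauchy's estimate on $\abs{t}=1/2$ we have $h_m(a)=O(2^m)$,
uniformly for $\abs{z}=1$ and bounded $a$. Hence the series in the
next lemma converges absolutely.

\begin{lemma}\label{lemK}
For $l\in\Nat$, $\abs{z}=1$ and $ab=q$,
\[
\sum_{m=0}^{\infty}g_{m-l}(a)h_m(a)=(-az,-a/z)_{\infty}\,(q)_l\,h_l(b).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $S_l(a)$, and for the moment omit the
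argument $a$. The definition of $g_d$ shows that
\[
q^mg_{m-l-1}=bq^lg_{m-l}\qquad\text{and}\qquad
aq^mg_{m-l}=q^lg_{m-l+1}.
\]
By \eqref{rec} and a shift of the summation index, therefore,
\begin{align*}
yS_l&=\sum_{m=0}^{\infty}
\bigl((1-q^m)g_{m-l-1}-aq^mg_{m-l}+g_{m-l+1}\bigr)h_m \\
&=S_{l+1}-bq^lS_l+(1-q^l)S_{l-1}.
\end{align*}
Again by \eqref{rec}, the sequence $(q)_lh_l(b)$ obeys the same
recurrence. The last term vanishes when $l=0$, so a solution is
determined by its value at $l=0$. Thus $S_l(a)=S_0(a)(q)_lh_l(b)$,
and in particular $S_1(a)=(y+q/a)S_0(a)$.

To find $S_0(a)$, insert \eqref{shift} and $g_m(a)=ag_{m-1}(aq)$ into
its definition. This gives
\[
S_0(a)=aS_1(aq)+a^2S_0(aq)=(1+ay+a^2)S_0(aq).
\]
Since $1+ay+a^2=(1+az)(1+a/z)$, and $S_0(a)\to 1$ as $a\to 0$,
iteration yields $S_0(a)=(-az,-a/z)_{\infty}$.
\end{proof}

The second lemma is a form of the well-known unit Bailey pair.

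\begin{lemma}\label{lemL}
For $m\in\Nat$ we have $[z^0]\,\theta(z^2)h_m(a)=g_m(a)/(q)_m$.
\end{lemma}

\begin{proof}
By \eqref{JTP}, \eqref{Euler} and then \eqref{qbin} with $j=k+r$,
\begin{align*}
[z^0]\,\frac{\theta(z^2)}{(tz,t/z)_{\infty}}
&=\sum_{r=0}^{\infty}t^{2r}\sum_{k=-r}^r
\frac{(-1)^kq^{\binom{k}{2}}}{(q)_{r-k}(q)_{r+k}} \\
&=\sum_{r=0}^{\infty}(-t^2)^rq^{\binom{r+1}{2}}
\frac{(q^{-r})_{2r}}{(q)_{2r}}=1,
\end{align*}
because $(q^{-r})_{2r}=0$ for $r\geq 1$. Hence
$[z^0]\,\theta(z^2)G(t)=(-at)_{\infty}$, and the claim follows from
\eqref{Euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCT}]
Let $P_m(a)=(q)_mh_m(a)/g_m(a)$. Since
$g_{m-l}(a)=q^{-lm}g_m(a)g_l(q/a)$, Lemma~\ref{lemK} says that
\[
(-az,-a/z)_{\infty}\,P_l(q/a)
=\sum_{m=0}^{\infty}\frac{q^{m^2-lm}(a^2/q)^m}{(q)_m}\,P_m(a).
\]
Start from $P_0=1$ and $m_0=0$, and apply this with
$(a,l,m)=(a_i,m_{i-1},m_i)$ for $i=1,\dots,N-1$ in turn. The result is
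\[
\prod_{i=1}^{N-1}(-a_iz,-a_i/z)_{\infty}
=\sum_{\mb\in\Nat^{N-1}}
\frac{q^{\frac{1}{2}\mb C\mb^t}(a^2/q)^{\abs{\mb}_{-}}}{(q)_{\mb}}\,
P_{m_{N-1}}(a_{N-1}).
\]
The series converges absolutely and uniformly on $\abs{z}=1$, since up
to a factor of exponential growth its summand is bounded by
$\prod_{i=1}^{N-1}q^{(m_i-m_{i-1})^2/2}$. Now multiply by $\theta(z^2)$ and
take constant terms. By Lemma~\ref{lemL} this replaces every $P_m$
by $1$.
\end{proof}

We turn to the right-hand side of \eqref{main}.

\begin{theorem}\label{thmW}
Let $N=2n$ and $0\leq s\leq n$, and let $\wb$ be obtained from $\rhob$
by adding $1$ to each of the last $s$ components. Then
\[
\sum\xi(\vb/\rhob)(-1)^{\abs{\vb}-\abs{\wb}}
q^{\tfrac{\norm{\vb}^2-\norm{\wb}^2}{2(2n+3)}}
=(-1)^s(q)_{\infty}^{(n-1)(2n-1)}\,T_s,
\]
where $\vb$ ranges over $\wb+(2n+3)\Z^n$.
\end{theorem}

\begin{proof}
Put $\kappa=N+3$ and $D=2\kappa q\,\dup/\dup q$, and consider the odd
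function
\[
\vartheta(u)=-q^{1/8}e^{-u/2}\theta(e^u)
=\sum_{v\in\Z+1/2}(-1)^{v-1/2}q^{v^2/2}e^{vu}.
\]
We expand the even function
\begin{equation}\label{Phi}
\Phi(u)=\vartheta(2u)\vartheta(u)^{N-1}=q^{n/4}e^{-(n+1/2)u}\,T(e^u)
\end{equation}
in two ways. First, the product for $\theta$ gives
$\vartheta'(0)=\eta^3$, and the series gives
$\kappa\vartheta'''(0)=D\vartheta'(0)$. Hence
$\vartheta(u)=\eta^3u\bigl(1+\frac{u^2}{2\kappa}D\log\eta+O(u^4)\bigr)$
and
\begin{equation}\label{Taylor}
\Phi(u)=2\eta^{3N}u^N\bigl(1+\tfrac{1}{2}u^2D\log\eta+O(u^4)\bigr).
\end{equation}

Second, write $\Phi(u)=\sum_{v\in\Z+1/2}c_vq^{v^2/(2\kappa)}e^{vu}$,
with $c_v$ depending on $q$. Evenness gives $c_{-v}=c_v$. From
$\vartheta(u+\log q)=-q^{-1/2}e^{-u}\vartheta(u)$ we get
$\Phi(u+\log q)=-q^{-\kappa/2}e^{-\kappa u}\Phi(u)$, that is,
$c_{v+\kappa}=-c_v$. These two rules force $c_{\kappa/2}=0$ and express
all other coefficients through $\gamma_j=c_{j+1/2}$, $0\leq j\leq n$.
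Since $D$ multiplies $q^{v^2/(2\kappa)}$ by $v^2$, it follows that
\[
\Phi^{(2i)}(0)=2\sum_{j=0}^n\gamma_jD^if_j,\qquad
f_j=\sum_{v\in j+1/2+\kappa\Z}(-1)^{v-j-1/2}q^{v^2/(2\kappa)}.
\]
Comparison with \eqref{Taylor} gives
\begin{equation}\label{system}
\sum_{j=0}^n\gamma_jD^if_j=
\begin{cases}
0 & \text{if $0\leq i<n$}, \\
N!\,\eta^{3N} & \text{if $i=n$}, \\
\frac{1}{2}(N+2)!\,\eta^{3N}D\log\eta & \text{if $i=n+1$}.
\end{cases}
\end{equation}

Let $W=\det_{0\leq i,j\leq n}(D^if_j)$, and let $W_j$ be the minor
obtained by deleting row $n$ and column $j$. Cramer's rule, applied to
the equations with $i\leq n$, says that
\begin{equation}\label{Cramer}
\gamma_jW=(-1)^{n-j}N!\,\eta^{3N}W_j.
\end{equation}
When the Wronskian $W$ is differentiated row by row, only the last row
contributes. So by \eqref{Cramer} and the equation with $i=n+1$,
\[
DW=\sum_{j=0}^n(-1)^{n-j}W_jD^{n+1}f_j=\binom{N+2}{2}W\,D\log\eta.
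\]
Thus $W$ is a constant multiple of $\eta^{(n+1)(2n+1)}$. The leading
coefficient of $W$ as $q\to 0$ is the Vandermonde determinant
$\Delta(1/2,\dots,n+1/2)$, which equals $N!\,\Delta(\rhob)$ because
$\prod_{i=0}^{n-1}(n-i)(n+i+1)=(2n)!$. Therefore
\[
W=N!\,\Delta(\rhob)\,\eta^{(n+1)(2n+1)},
\]
which is \eqref{Mac} in rank $n+1$, and \eqref{Cramer} becomes
\begin{equation}\label{minor}
W_j/\Delta(\rhob)=(-1)^{n-j}\gamma_j\,\eta^{(n-1)(2n-1)}.
\end{equation}

Now take $j=n-s$, so that $\wb$ is the list $1/2,\dots,n+1/2$ with
$j+1/2$ omitted. By multilinearity and the Vandermonde determinant,
\[
W_j=\sum_{\vb\in\wb+\kappa\Z^n}
\Delta(\vb)(-1)^{\abs{\vb}-\abs{\wb}}q^{\norm{\vb}^2/(2\kappa)}.
\]
The coefficient of $e^{-(j+1/2)u}$ in \eqref{Phi} is
$\gamma_jq^{(j+1/2)^2/(2\kappa)}=q^{n/4}T_s$. Together with
$\norm{\wb}^2+(j+1/2)^2=\kappa(n+1)(2n+1)/12$ this gives
\[
q^{-\norm{\wb}^2/(2\kappa)}\gamma_j=q^{-(n-1)(2n-1)/24}\,T_s.
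\]
Multiplying \eqref{minor} by $q^{-\norm{\wb}^2/(2\kappa)}$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Theorem~\ref{thmW} with $s=\sigma n$, the right-hand side of
\eqref{main} equals \eqref{middle}. To see that the left-hand side
does too, we specialise Theorem~\ref{thmCT}, using
$\theta(q/z)=\theta(z)$ and $\theta(1/z)=-\theta(z)/z$.

For $\sigma=0$ take $a=-q^{1/2}$. The right-hand side of \eqref{CT} is
then
\[
(q)_{\infty}^{1-N}\,[z^0]\,\theta(z^2)\theta(q^{1/2}z)^{N-1}.
\]
The substitution $z\mapsto q^{1/2}/z$ preserves the constant term and
turns the product of theta functions into $T(z)$, as required.

For $\sigma=1$ take $a=-q$, so that $q/a=-1$. We have
\begin{equation}\label{factors}
(qz,q/z)_{\infty}=\frac{\theta(z)}{(1-z)(q)_{\infty}},\qquad
(z,1/z)_{\infty}=\frac{(1-1/z)\theta(z)}{(q)_{\infty}},
\end{equation}
and these occur $n$ and $n-1$ times in \eqref{CT}. Its right-hand side
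is thus $(-1)^{n-1}(q)_{\infty}^{1-N}[z^{n-1}]U$, where
$U(z)=T(z)/(1-z)$ is holomorphic for $z\neq 0$. From
$U(1/z)=-z^{-2n}U(z)$ we get $[z^n]U=0$. Hence
$T_n=[z^n](1-z)U=-[z^{n-1}]U$, and we again arrive at \eqref{middle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmodd}]
The left-hand side equals \eqref{middle} by Theorem~\ref{thmCT}. For
$\sigma=0$ the argument is unchanged. For $\sigma=1$ each factor in
\eqref{factors} occurs $n$ times, giving the product
$(-z)^{-n}\theta(z)^{N-1}(q)_{\infty}^{1-N}$.

For the right-hand side we repeat the proof of Theorem~\ref{thmW} with
$N=2n+1$. The function
\[
\Phi(u)=\vartheta(2u)\vartheta(u)^{N-1}=-q^{N/8}e^{-(n+1)u}\,T(e^u)
\]
is now odd, and still satisfies \eqref{Taylor}. Its coefficients $c_v$
are indexed by $v\in\Z$, with $c_{-v}=-c_v$ and $c_{v+\kappa}=c_v$, so
that $c_0=c_{\kappa/2}=0$. If we put
\[
\gamma_j=c_{j+1},\qquad
f_j=\sum_{v\in j+1+\kappa\Z}v\,q^{v^2/(2\kappa)}\qquad(0\leq j\leq n),
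\]
then $\Phi^{(2i+1)}(0)=2\sum_j\gamma_jD^if_j$. Hence \eqref{system},
\eqref{Cramer} and the differential equation for $W$ hold as written.
The leading coefficient of $W$ is
$\Delta^{\ast}(1,\dots,n+1)=N!\,\Delta^{\ast}(\rhob^{\ast})$, so
\[
W_j/\Delta^{\ast}(\rhob^{\ast})=(-1)^{n-j}\gamma_j\,\eta^{2n^2-n}.
\]
Let $s=n-j$, and let $\wb$ be the list $1,\dots,n+1$ with $j+1$
omitted. Then $\gamma_jq^{(j+1)^2/(2\kappa)}=q^{N/8}T_s$ and
$\norm{\wb}^2+(j+1)^2=\kappa(n+1)(2n+3)/12$. Expanding $W_j$ as before,
we obtain
\[
\sum_{\vb\in\wb+\kappa\Z^n}\chi(\vb/\rhob^{\ast})
q^{(\norm{\vb}^2-\norm{\wb}^2)/(2\kappa)}
=(-1)^s(q)_{\infty}^{2n^2-n}\,T_s.
\]
For $s=\sigma n$ we have $\wb=\rhob^{\ast}+\sigma$, and division by
$(q)_{\infty}^{2n^2+n}$ gives \eqref{middle}.
\end{proof}

\end{document}
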